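\documentclass{amsart}
\usepackage{amssymb}
\title{Complete algebraicity in free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\ebold}{\mathbf{e}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}

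\begin{document}
\begin{abstract}
We show that the property ``every matrix has an algebraic law'' is preserved by free products, with amalgamation allowed over a finite-dimensional algebra, and that it forces algebraicity in all matrix coefficients jointly. This extends a theorem of Anderson. The corresponding statement for elements in place of matrices is false. We solve two problems posed by Anderson, on operator-valued Cauchy transforms and on zeta functions. We also extend algebraicity to rational functions of unbounded free variables, and show that their Brown measures are semialgebraic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statement of the main result and introduction}

Call a subalgebra of a noncommutative probability space {\em completely algebraic} if every square matrix over it has an algebraic law. We prove the following theorem.

\begin{Theorem}\label{Thm:Main}
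Let $(\AAA,\phi)$ be a noncommutative probability space generated by freely independent subalgebras $\AAA_1,\dots,\AAA_q$. If each $\AAA_\theta$ is completely algebraic, then so is $\AAA$. Moreover, for any $X_1,\dots,X_m\in\Mat_p(\AAA)$, every entry of
$$\phi\left((1-t_1X_1-\dots-t_mX_m)^{-1}\right)\in\Mat_p(\CC[[t_1,\dots,t_m]])$$
is algebraic over $\CC(t_1,\dots,t_m)$. The same holds if the $\AAA_\theta$ are free with amalgamation over a finite-dimensional subalgebra $\BBB$ on which the bilinear form $\phi(bb')$ is nondegenerate.
\end{Theorem}

Terminology is fixed in \S\ref{section:Background}. Anderson \cite[Thm. 1]{Anderson} proved that matrix polynomials in free variables with algebraic laws have algebraic laws. A single variable with an algebraic law generates a completely algebraic subalgebra (Proposition \ref{Prop:OneGenerator}). His theorem is therefore the case of Theorem \ref{Thm:Main} with singly generated factors, one parameter and $\BBB=\CC$. Our proof does not use it.

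Special cases were known earlier.
(i) For free groups, algebraicity goes back to Aomoto \cite{Aomoto}, and there are proofs by formal language theory; see \cite[\S6.7]{Stanley} and \cite{Sauer}.
(ii) Shlyakhtenko and Skoufranis \cite[Thm. 5.4]{ShSk} treated matrix polynomials in semicircular variables.
(iii) In the semicircular case one can also read off algebraicity from the quadratic Dyson equation; see, e.g., \cite[Prop. 2.2]{Kargin1}.

Our second result concerns the {\em zeta function}
$$\zeta_X(t)=\exp\left(\sum_{k=1}^\infty\phi(\Tr X^k)\frac{t^k}{k}\right).$$
Kontsevich \cite{Kontsevich} and Kassel and Reutenauer \cite{KR} proved that for a matrix over the integral group ring of a free group, $\zeta_X$ has integer coefficients and is algebraic. They deduce algebraicity from integrality by a known case of the Grothendieck--Katz conjecture. Anderson \cite[\S1]{Anderson} asked whether the conjunction of the two properties is preserved by integral matrix polynomials in free variables. In fact each is preserved separately.

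\begin{Theorem}\label{Thm:Zeta}
Let $x_1,\dots,x_q$ be freely independent, let $\Lambda$ be a subring of $\CC$, and let $X\in\Mat_p(\Lambda\langle x_1,\dots,x_q\rangle)$.
\begin{enumerate}
\item[(i)] If every $\zeta_{x_\theta}$ is algebraic, then $\zeta_X$ is algebraic.
\item[(ii)] If every $\zeta_{x_\theta}$ belongs to $\Lambda[[t]]$, then so does $\zeta_X$.
\end{enumerate}
\end{Theorem}

The method also gives the theorem of \cite{KR}, with complex coefficients and without arithmetic input.

Next let $(\MMM,\tau)$ be a von Neumann algebra with a faithful normal tracial state, and let $\UUU$ be the $*$-algebra of affiliated operators. The {\em regular closure} of a subset of $\UUU$ is the smallest unital $*$-subalgebra containing it and closed under the Moore--Penrose inverse $T\mapsto T^\dagger$. It contains the value of every noncommutative rational expression that can be evaluated on the subset, and the kernel projection of each of its elements.

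\begin{Theorem}\label{Thm:Rational}
Let $\RRR$ be the regular closure either of a completely algebraic $*$-subalgebra of $\MMM$, or of finitely many freely independent self-adjoint elements of $\UUU$ with algebraic Cauchy transforms. Let $X\in\Mat_p(\RRR)$ be self-adjoint. Then the Cauchy transform of $X$ is algebraic. Moreover every entry of
$$G_X(b)=\tau\left((b-X)^{-1}\right)\qquad(b\in\Mat_p(\CC),\ \im b>0)$$
is an algebraic function of the $p^2$ entries of $b$.
\end{Theorem}

It follows that the subordination functions of Belinschi, Mai and Speicher \cite{BMS} are algebraic (Corollary \ref{Cor:Subordination}). This solves the many-variable problem left open in \cite[\S1]{Anderson}. Algebraicity in several variables is also what is needed to drop self-adjointness.

\begin{Theorem}\label{Thm:Brown}
Let $\RRR$ be as in Theorem \ref{Thm:Rational}. Every $X\in\Mat_p(\RRR)$ has a Brown measure, and this measure is the sum of
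\begin{enumerate}
\item[(i)] finitely many atoms,
\item[(ii)] finitely many measures on smooth arcs of real algebraic curves, each with a semialgebraic density with respect to arc length, and
\item[(iii)] an absolutely continuous measure whose density is semialgebraic, and real-analytic off a real algebraic curve.
\end{enumerate}
In particular its support is a semialgebraic set.
\end{Theorem}

Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite[Thms. 1.1 and 1.3]{CKMYZ} recently proved that the eigenvalue distribution of any polynomial in independent GUE matrices converges to the Brown measure of the same polynomial in free semicircular variables, and that the support of this measure is the spectrum. Theorem \ref{Thm:Brown} describes all these limits, and shows that the spectra are bounded by finitely many algebraic arcs and points. Atoms of rational functions of free variables were studied by other means in \cite{ACSY}.

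One would like to assume in Theorem \ref{Thm:Main} only that the {\em elements} of each $\AAA_\theta$ have algebraic laws, as one may when $\AAA_\theta$ has a single generator. This is impossible, even if the conclusion is also restricted to elements.

\begin{Theorem}\label{Thm:Sharp}
{\rm(i)} Let $\AAA_0$ be free from a free standard semicircular family $\sigma_1,\dots,\sigma_p$, and let $Y\in\Mat_p(\AAA_0)$. Then the element $\sum_{i,j}\sigma_iY(i,j)\sigma_j$ has an algebraic law if and only if $Y$ does.

{\rm(ii)} There is a finitely generated subalgebra of a $C^*$-algebra with a positive state such that every element has a rational Stieltjes transform, but some $2$-by-$2$ matrix has a nonalgebraic law.
\end{Theorem}

By (i), the completely algebraic spaces form the largest class that is closed under free products, contains the semicircular space, and has only elements with algebraic laws. By (ii), the last condition alone does not define this class. Our example is not closed under adjoints. We do not know whether there is an example that is a $*$-algebra with a faithful positive trace.

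The proof of Theorem \ref{Thm:Main} has two ingredients. The first is a genericity argument that turns algebraicity in one parameter into algebraicity in many. After that, the closure properties of algebraic power series in several variables replace the desingularization carried out in \cite{Anderson}. The second is a factorization of $1-sZ_1-sZ_2$ for free $Z_1,Z_2$. It is a matrix form of a device of Haagerup \cite{Haagerup} and Lehner \cite{Lehner}, and the fixed point equations behind it occur in \cite{Woess}, \cite{BMS} and \cite{LS}. Taking its determinant gives Theorem \ref{Thm:Zeta}. Determinant formulas of this kind are known for periodic operators on trees \cite{BBGSS} and for matrix semicircles \cite{Kargin2}.

The paper is arranged as follows. In \S\ref{section:Background} we reduce Theorem \ref{Thm:Main} to two propositions, which are proved in \S\ref{section:Complete} and \S\ref{section:Factorization}. Theorems \ref{Thm:Zeta}, \ref{Thm:Rational}, \ref{Thm:Brown} and \ref{Thm:Sharp} are proved in \S\ref{section:Zeta}, \S\ref{section:Unbounded}, \S\ref{section:Brown} and \S\ref{section:Sharp}, respectively.

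\section{Background for the main result and a reduction of the proof}\label{section:Background}

\subsection{Noncommutative probability spaces}
Our general reference is \cite{NS}.

\subsubsection{States and laws}
Algebras are associative and unital, and subalgebras contain the unit. A {\em noncommutative probability space} is a complex algebra $\AAA$ with a linear functional $\phi$ such that $\phi(1)=1$. Positivity and traciality are not assumed unless stated. We apply $\phi$ to matrices entrywise and to power series coefficientwise. The variables of power series are central. For a square matrix put
$$\Phi(X)=\phi(\Tr X)=\sum_i\phi(X(i,i)).$$
The {\em law} of $X\in\Mat_p(\AAA)$ has moments $\Phi(X^k)/p$. It is {\em algebraic} if $\Phi((1-tX)^{-1})$ is algebraic over $\CC(t)$. This is equivalent to algebraicity of the Stieltjes transform, and also to algebraicity of the $R$-transform \cite[\S2.3]{Anderson}.

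\subsubsection{Freeness with amalgamation}
Let $\BBB\subset\AAA$ be a subalgebra and let $E:\AAA\to\BBB$ be a $\BBB$-bimodule projection with $\phi\circ E=\phi$. Subalgebras $\AAA_\theta\supset\BBB$ are {\em free over $\BBB$} if $E(a_1\cdots a_k)=0$ whenever $E(a_i)=0$, $a_i\in\AAA_{\theta_i}$ and $\theta_i\neq\theta_{i+1}$ for all $i$. Free independence is the case $\BBB=\CC$, $E=\phi$. The same vanishing then holds for matrices and for power series, with $E$ applied entrywise and coefficientwise. Freeness is associative: $\AAA_q$ is free over $\BBB$ from the algebra generated by $\AAA_1,\dots,\AAA_{q-1}$. From now on $\BBB$ is as in Theorem \ref{Thm:Main}.

\subsection{Algebraic power series}
Let $\HHH$ denote the set of formal power series over $\CC$, in finitely many commuting variables, that are algebraic over the field of rational functions in those variables. It is a ring, closed under partial derivatives and under inversion of series with nonzero constant term. The first two parts of the next lemma are standard. The third is a variant of the classical theorem that separately algebraic functions are algebraic.

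\begin{Lemma}\label{Lemma:Series}
{\rm(i)} If $f,g_1,\dots,g_N\in\HHH$ and $g_i(0)=0$, then $f(g_1,\dots,g_N)\in\HHH$.

{\rm(ii)} Let $v=(v_1,\dots,v_N)$ and let $F(s,v)\in\HHH^N$ be divisible by $s$. The unique solution $v(s)\in s\CC[[s]]^N$ of $v=F(s,v)$ belongs to $\HHH^N$.

{\rm(iii)} Let $f\in\CC[[y_1,\dots,y_N]]$. If $f(ta)$ is algebraic over $\CC(t)$ for every $a\in\CC^N$, then $f\in\HHH$.
\end{Lemma}
\begin{proof}
(i) Setting a variable equal to zero preserves algebraicity: first divide the equation by the highest possible power of that variable. So it suffices to treat $h=f(g(t)+y)$, where $y=(y_1,\dots,y_N)$ are new variables. If $P(y,f(y))=0$ with $P\neq0$, then $P(g+y,h)=0$. This is a nontrivial equation for $h$ over $\CC(t,y,g)$, which is an algebraic extension of $\CC(t,y)$.

(ii) The map $\Psi(s,v)=(s,v-F(s,v))$ has invertible Jacobian at $0$, so substitution of $\Psi$ is an automorphism of $\CC[[s,v]]$. The $N+1$ components of $\Psi$ are thus algebraically independent, and they are algebraic over $\CC(s,v)$. Hence $s$ and the $v_i$ are algebraic over the field they generate. Applying the inverse automorphism shows that $\Psi^{-1}$ has algebraic components. Finally, $(s,v(s))=\Psi^{-1}(s,0)$.

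(iii) The coefficients of $f$ generate a countable field $K$. Choose $a$ with coordinates algebraically independent over $K$. The series $t^if(ta)^j$ have coefficients in $K(a)$ and are linearly dependent over $\CC$, hence over $K(a)$. So there is a nonzero $P\in K[y,t,w]$ with $P(y,t,f(ty))=0$ identically in $y$. Give $y_i$, $t$ and $w$ the weights $1$, $-1$ and $0$. Since $f(ty)$ has weight $0$, we may replace $P$ by a nonzero weight-homogeneous component. Then $P=t^kQ(ty,w)$ with $k\in\ZZ$ and $Q$ a nonzero polynomial, and $Q(y,f(y))=0$.
\end{proof}

\subsection{Organization of the proof of Theorem \ref{Thm:Main}}
For a subalgebra $\AAA_0$, write $\HHH\AAA_0$ for the ring of finite sums $\sum h_ia_i$ with $h_i\in\HHH$ and $a_i\in\AAA_0$.

\begin{Proposition}\label{Prop:Many}
Let $\AAA_0$ be completely algebraic, and let $W\in\Mat_n(\HHH\AAA_0)$ have constant term $W(0)\in\GL_n(\AAA_0)$. Then $\phi(a\,W^{-1}(i,j))\in\HHH$ for all $a\in\AAA_0$ and all $i,j$.
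\end{Proposition}

\begin{Proposition}\label{Prop:Two}
Two completely algebraic subalgebras that are free over $\BBB$ generate a completely algebraic subalgebra.
\end{Proposition}

\subsubsection{Reduction of the proof of Theorem \ref{Thm:Main}}
Proposition \ref{Prop:Two} and induction on $q$ show that $\AAA$ is completely algebraic. Proposition \ref{Prop:Many}, applied to $\AAA$ and $W=1-\sum t_iX_i$, then gives the statement in several variables.

\section{Completely algebraic subalgebras}\label{section:Complete}

\subsection{Proof of Proposition \ref{Prop:Many}}
For $Y_1,\dots,Y_N\in\Mat_n(\AAA_0)$, the series $\Phi((1-\sum y_iY_i)^{-1})$ is algebraic on every line through the origin, by hypothesis. By Lemma \ref{Lemma:Series}(iii) it belongs to $\HHH$. Any $V\in\Mat_n(\HHH\AAA_0)$ with $V(0)=1$ has the form $1-\sum h_iY_i$ with $h_i\in\HHH$ and $h_i(0)=0$. Hence $\Phi(V^{-1})\in\HHH$ by Lemma \ref{Lemma:Series}(i).

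Now let $C\in\Mat_n(\AAA_0)$, let $s$ be a new variable, and take
$$V=W\,W(0)^{-1}\left(1-sCW(0)^{-1}\right).$$
The coefficient of $s$ in $V^{-1}$ is $CW^{-1}$, so $\Phi(CW^{-1})\in\HHH$. It remains to let $C$ have the entry $a$ in position $(j,i)$ and zeros elsewhere. \qed

\subsection{The rational closure}
Let $t=(t_1,\dots,t_m)$. Call a matrix over $\AAA_0[[t]]$ {\em rational} if it is obtained from matrices over $\AAA_0[t]$ by sums, products and inversions of matrices that are invertible over $\AAA_0[[t]]$.

\begin{Corollary}\label{Cor:Rational}
If $\AAA_0$ is completely algebraic and $F$ is rational, then $\phi(F)$ has entries in $\HHH$.
\end{Corollary}
\begin{proof}
By Proposition \ref{Prop:Many} it is enough to write $F=cW^{-1}d$, where $c,d$ are complex matrices and $W$ is a matrix over $\AAA_0[t]$ invertible over $\AAA_0[[t]]$. This is the usual realization argument. Sums are handled by direct sums. For a polynomial $F$, a product $c_1W_1^{-1}d_1c_2W_2^{-1}d_2$, and an inverse $(cW^{-1}d)^{-1}$, use respectively
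$$\begin{bmatrix}1&-F\\0&1\end{bmatrix},\qquad
\begin{bmatrix}W_1&-d_1c_2\\0&W_2\end{bmatrix},\qquad
\begin{bmatrix}W&d\\c&0\end{bmatrix}.$$
The inverses of these matrices contain the blocks $F$, $W_1^{-1}d_1c_2W_2^{-1}$ and $-(cW^{-1}d)^{-1}$.
\end{proof}

\subsection{One generator}
We treat laws and zeta functions together.

\begin{Proposition}\label{Prop:OneGenerator}
Let $\Lambda\subset\CC$ be a subring. Let $S=\{x\}$, or let $S=\{x,x^{-1}\}$ with $x$ invertible. Let $X$ be a square matrix over $\Lambda[S]$. Each of the following properties passes from the members of $S$ to $X$: the law is algebraic; the zeta function is algebraic; the zeta function belongs to $\Lambda[[t]]$.
\end{Proposition}
\begin{proof}
Write $X=F(x)$ with $F$ a matrix of polynomials or Laurent polynomials in $w$, and put $D(t,w)=\det(1-tF(w))$. Then $\log\zeta_X=-\phi(\log D(t,x))$. Choose $d\geq0$ so that $w^dD$ is a polynomial in $w$, with $d=0$ if $S=\{x\}$. Since $w^dD\equiv w^d\bmod t$, Hensel's lemma factors $w^dD$ in $\Lambda[[t]][w]$ as a monic polynomial of degree $d$ congruent to $w^d$ times a polynomial congruent to $1$. Therefore
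$$D(t,w)=c(t)\prod_i(1-r_iw)\prod_j(1-r_j'w^{-1}).$$
Here $c\in1+t\Lambda[[t]]$, and the $r_i$ and $r_j'$ are nonzero Puiseux series of positive order. The elementary symmetric functions of each of the two families lie in $t\Lambda[[t]]$. The $1/r_i$ and $r'_j$ are roots of $D$, so they are algebraic over $\CC(t)$, and then so is $c$. Taking logarithms and applying $\phi$ gives
$$\zeta_X(t)=c(t)^{-1}\prod_i\zeta_x(r_i)\prod_j\zeta_{x^{-1}}(r_j').$$
The claim about algebraic zeta functions follows from Lemma \ref{Lemma:Series}(i), after adjoining a root of $t$. The claim about laws follows in the same way after logarithmic differentiation. Finally, a symmetric power series over $\Lambda$ is a power series over $\Lambda$ in the elementary symmetric functions, which gives the third claim.
\end{proof}

\section{Factorization of the resolvent}\label{section:Factorization}
In this section $\AAA_1$ and $\AAA_2$ are free over $\BBB$.

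\subsection{The linearization step}
We use a cyclic form of the linearization trick.

\begin{Lemma}\label{Lemma:Linearization}
Let $\OOO_\theta\subset\AAA_\theta$ be subrings, and let $X$ be a $p$-by-$p$ matrix over the ring they generate. There are $d,n\geq1$ and $Z_\theta\in\Mat_n(\OOO_\theta)$ such that, with $Z=Z_1+Z_2$, the upper left $p$-by-$p$ block of $(1-sZ)^{-1}$ is $(1-s^dX)^{-1}$. If $\phi$ is tracial, then also $\zeta_Z(s)=\zeta_X(s^d)$.
\end{Lemma}
\begin{proof}
Inserting identity factors, write $X=\sum_lX_{l1}\cdots X_{ld}$ with $d\geq2$, where $X_{lj}$ is a $p$-by-$p$ matrix over $\OOO_1$ for odd $j$ and over $\OOO_2$ for even $j$. Then $X=X_1\cdots X_d$, where $X_1$ is the block row of the $X_{l1}$, $X_d$ is the block column of the $X_{ld}$, and the other $X_j$ are block diagonal. Let $Z$ have the block $X_j$ in position $(j,j+1)$, with indices modulo $d$, and zeros elsewhere. Let $Z_1$ collect the blocks with $j$ odd and $Z_2$ the others. The diagonal blocks of $Z^k$ vanish unless $d$ divides $k$. Those of $Z^{dk}$ are $X^k$ and its cyclic rearrangements. Both assertions follow.
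\end{proof}

\subsection{Subordination}

\subsubsection{The fixed point equations}\label{subsubsection:Fixed}
Fix $Z_\theta\in\Mat_n(\AAA_\theta)$ and put $Z=Z_1+Z_2$. Define
$$\eta_\theta(s,v)=1-v-\left(E\left[(1-v-sZ_\theta)^{-1}\right]\right)^{-1}.$$
This is a $\Mat_n(\BBB)$-valued power series in $s$ and the coordinates of $v\in\Mat_n(\BBB)$. It vanishes at $s=0$, so it is divisible by $s$. Hence iteration produces a unique solution $v_1,v_2\in s\Mat_n(\BBB)[[s]]$ of
\begin{equation}\label{eq:Fixed}
v_2=\eta_1(s,v_1),\qquad v_1=\eta_2(s,v_2).
\end{equation}
Put
$$g=(1-v_1-v_2)^{-1},\qquad W_\theta=1-v_\theta-sZ_\theta,\qquad u_\theta=g^{-1}W_\theta^{-1}-1.$$
The equations \eqref{eq:Fixed} say that $E(W_\theta^{-1})=g$. Thus $u_\theta\in s\Mat_n(\AAA_\theta)[[s]]$ and $E(u_\theta)=0$.

\begin{Lemma}\label{Lemma:Factorization}
We have
\begin{equation}\label{eq:Factorization}
1-sZ=W_1\,g\,(1-u_1u_2)\,W_2
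\end{equation}
and $E[(1-sZ)^{-1}]=g$.
\end{Lemma}
\begin{proof}
Since $1-sZ=W_1+W_2-g^{-1}$ and $W_\theta^{-1}=g(1+u_\theta)$,
\begin{align*}
W_1^{-1}(1-sZ)W_2^{-1}&=g\left[(1+u_2)+(1+u_1)-(1+u_1)(1+u_2)\right]\\
&=g(1-u_1u_2).
\end{align*}
This is \eqref{eq:Factorization}. Inverting it gives
$$(1-sZ)^{-1}=g(1+u_2)\sum_{k\geq0}(u_1u_2)^k(1+u_1).$$
Every term other than $g$ is $g$ times a nonempty alternating product of $u_1$ and $u_2$, and so is annihilated by $E$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Two}}\label{subsection:ProofTwo}
Let $X$ be a matrix over the algebra generated by $\AAA_1$ and $\AAA_2$. Take $Z_1,Z_2$ from Lemma \ref{Lemma:Linearization}, with $\OOO_\theta=\AAA_\theta$. By nondegeneracy, the coordinates of $E(a)$ are fixed linear combinations of the numbers $\phi(bE(a))=\phi(ba)$, with $b$ running over a basis of $\BBB$. Proposition \ref{Prop:Many} therefore shows that $E[(1-v-sZ_\theta)^{-1}]$ has coordinates in $\HHH$. Inversion in the finite-dimensional algebra $\Mat_n(\BBB)$ is a rational map, so $\eta_\theta$ has coordinates in $\HHH$. By Lemma \ref{Lemma:Series}(ii), so do $v_1$, $v_2$ and $g$. By Lemmas \ref{Lemma:Linearization} and \ref{Lemma:Factorization},
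$$\Phi\left((1-s^dX)^{-1}\right)=\sum_{i=1}^p\phi(g(i,i))\in\HHH.$$
Thus $X$ has an algebraic law. This completes the proof of Proposition \ref{Prop:Two} and of Theorem \ref{Thm:Main}. \qed

\subsubsection{Remark}
The finiteness of $\dim\BBB$ cannot be dropped. The group algebra of $\ZZ\times\ZZ/2$, with its canonical trace, is a direct sum of two copies of $\CC[\ZZ]$. It is completely algebraic by Proposition \ref{Prop:OneGenerator}. The amalgam of two such groups over $\ZZ$ is $\ZZ\times(\ZZ/2*\ZZ/2)$, which contains $\ZZ^2$. The moment series $\sum\binom{2k}{k}^2t^{2k}$ of the adjacency operator of $\ZZ^2$ has a logarithmic singularity and is not algebraic.

\section{Zeta functions}\label{section:Zeta}
In this section $\BBB=\CC$ and $\phi$ is tracial.

\subsection{A determinant formula}
For $W\in1+s\Mat_n(\AAA)[[s]]$ put $\Delta(W)=\exp\Phi(\log W)$, so that $\zeta_X(s)=\Delta(1-sX)^{-1}$. By traciality the logarithmic derivative of $\Delta(W)$ is $\Phi(W^{-1}W')$. Hence $\Delta$ is multiplicative. In the notation of \S\ref{subsubsection:Fixed}, freeness gives $\Phi((u_1u_2)^k)=0$ for $k\geq1$, so $\Delta(1-u_1u_2)=1$. Now \eqref{eq:Factorization} yields
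\begin{equation}\label{eq:Determinant}
\zeta_Z(s)=\frac{\det(1-v_1-v_2)}{\Delta(W_1)\,\Delta(W_2)}.
\end{equation}

\begin{Proposition}\label{Prop:Zeta}
Let $\AAA_1,\AAA_2$ be freely independent.
\begin{enumerate}
\item[(i)] If all square matrices over $\AAA_1$ and over $\AAA_2$ have algebraic zeta functions, then so do those over the algebra they generate.
\item[(ii)] Let $\OOO_\theta\subset\AAA_\theta$ be $\Lambda$-subalgebras. If all square matrices over $\OOO_1$ and over $\OOO_2$ have zeta functions in $\Lambda[[t]]$, then so do those over the ring they generate.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma \ref{Lemma:Linearization} it suffices to treat $Z=Z_1+Z_2$, to which \eqref{eq:Determinant} applies.

(i) Logarithmic differentiation shows that each $\AAA_\theta$ is completely algebraic. So $v_1$ and $v_2$ have entries in $\HHH$, as in \S\ref{subsection:ProofTwo}. Thus $W_\theta=1-\sum h_iY_i$ with $Y_i\in\Mat_n(\AAA_\theta)$, $h_i\in\HHH$ and $h_i(0)=0$. The series $\exp\Phi(\log(1-\sum y_iY_i))$ restricts on each line through the origin to the reciprocal of a zeta function. By Lemma \ref{Lemma:Series}(iii) it is algebraic, and by Lemma \ref{Lemma:Series}(i) so is $\Delta(W_\theta)$.

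(ii) The linear coefficient of $\zeta_a$ is $\phi(a)$, so $\phi(\OOO_\theta)\subset\Lambda$. Hence $\eta_1,\eta_2$ have coefficients in $\Lambda$, and by iteration so do $v_1,v_2$. Thus $W_\theta\in1+s\Mat_n(\OOO_\theta)[[s]]$. Solving for one coefficient at a time, write
$$W_\theta=(1-sC_1)(1-s^2C_2)(1-s^3C_3)\cdots,\qquad C_k\in\Mat_n(\OOO_\theta).$$
Then $\Delta(W_\theta)^{-1}=\prod_k\zeta_{C_k}(s^k)\in\Lambda[[s]]$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Zeta}}
The state is tracial on the algebra generated by the $x_\theta$, because a free product of traces is a trace \cite[Lecture 5]{NS}. Apply Proposition \ref{Prop:OneGenerator} to each $x_\theta$, with coefficient ring $\CC$ for (i) and $\Lambda$ for (ii). Then apply Proposition \ref{Prop:Zeta} repeatedly. \qed

\subsubsection{Remark}
A generator $x$ of a free group has $\zeta_x=\zeta_{x^{-1}}=1$. The same proof, with $S=\{x,x^{-1}\}$, shows that every matrix over the complex group algebra of a free group has an algebraic zeta function.

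\section{Rational functions of unbounded operators}\label{section:Unbounded}

\subsection{Background}

\subsubsection{Semialgebraic functions}\label{subsubsection:Semialgebraic}
See \cite{BCR} and \cite{vdD}. We identify $\CC$ with $\RR^2$. By the Tarski--Seidenberg theorem, a set defined by a first-order formula from semialgebraic data is semialgebraic. In particular, a pointwise limit of a semialgebraic function with respect to one variable is semialgebraic. A real-analytic function on a connected open semialgebraic set is semialgebraic if and only if it satisfies a nontrivial polynomial equation \cite[Prop. 8.1.8]{BCR}.

A holomorphic semialgebraic function on a domain in $\CC^N$ is algebraic. Indeed, on an open piece of a translate of $\RR^N$ its real and imaginary parts are algebraic. The resulting polynomial equation for the function persists by the identity theorem.

\subsubsection{Convergence in measure}
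The algebra $\UUU$ is a topological $*$-algebra for convergence in measure \cite{Nelson}, and $\tau$ is continuous in measure on norm-bounded sets. For $s\geq0$ define
$$\iota_s(T)=s(1+sT^*T)^{-1}T^*.$$
Since $\|(1+sT^*T)^{-1}\|\leq1$, the resolvent identity shows that $\iota_s$ is continuous in measure. By polar decomposition and the spectral theorem, $\iota_s(T)\to T^\dagger$ in measure as $s\to\infty$.

Let $\HH_p=\{b\in\Mat_p(\CC):\im b>0\}$. For $b\in\HH_p$ and self-adjoint $X\in\Mat_p(\UUU)$ we have $\|(b-X)^{-1}\|\leq\|(\im b)^{-1}\|$. Hence $G_X(b)$ is continuous in measure as a function of $X$.

\subsection{Semialgebraicity of Cauchy transforms}
The following statement implies Theorem \ref{Thm:Rational} and allows real parameters.

\begin{Proposition}\label{Prop:Semialgebraic}
Let $\RRR$ be as in Theorem \ref{Thm:Rational}, and let $X_1,\dots,X_r\in\Mat_p(\RRR)$ be self-adjoint. Then $(a,b)\mapsto G_{a_1X_1+\dots+a_rX_r}(b)$ is semialgebraic on $\RR^r\times\HH_p$.
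\end{Proposition}

\subsubsection{Reduction to the bounded case}
Suppose $\RRR$ is the regular closure of free self-adjoint $x_1,\dots,x_q$. Put $U_\theta=(x_\theta-i)(x_\theta+i)^{-1}$. For $|t|<1$ and $z=-i(1+t)/(1-t)$ we have
$$\tau\left((1-tU_\theta)^{-1}\right)=\frac{1-(z+i)G_{x_\theta}(z)}{1-t}.$$
The Cauchy transform is algebraic in the lower half-plane by reflection. So $U_\theta$ has an algebraic law, and by conjugation so does $U_\theta^{-1}$. By Proposition \ref{Prop:OneGenerator} and Theorem \ref{Thm:Main}, the $U_\theta$ generate a completely algebraic $*$-subalgebra of $\MMM$. Its regular closure contains $x_\theta=i(1+U_\theta)(1-U_\theta)^{-1}$. We may therefore assume that $\RRR$ is the regular closure of a completely algebraic $*$-subalgebra $\AAA_0\subset\MMM$.

\subsubsection{Regularization}
By the definition of $\RRR$ there are $T_1,\dots,T_m\in\RRR$ with
$$T_k=P_k(T_1^\dagger,\dots,T_{k-1}^\dagger),\qquad X_j=Q_j(T_1^\dagger,\dots,T_m^\dagger).$$
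Here the $P_k$ are noncommutative $*$-polynomials with coefficients in $\AAA_0$, and the $Q_j$ are matrices of such. Replacing $Q_j$ by $(Q_j+Q_j^*)/2$, we may assume that $Q_j$ is formally self-adjoint. For $s\in[0,\infty)^m$ define bounded operators recursively by
$$S_k=\iota_{s_k}\left(P_k(S_1,\dots,S_{k-1})\right),$$
and put
$$F(a,b,s)=\tau\Big(\Big(b-\sum_ja_jQ_j(S_1,\dots,S_m)\Big)^{-1}\Big).$$
All the inverses involved exist in $\MMM$ or $\Mat_p(\MMM)$. Hence $F$ extends real-analytically to a neighborhood of the convex set $\RR^r\times\HH_p\times[0,\infty)^m$.

Expand in real coordinates at the point $(a,b,s)=(0,iI_p,0)$. By induction on $k$, the Taylor series of $S_k$ and $S_k^*$ are rational over $\AAA_0$. The matrix inverted in the definition of $F$ has constant term $iI_p$, so its inverse is rational too. By Corollary \ref{Cor:Rational} the entries of $F$ have algebraic Taylor series, and so do their real and imaginary parts. The polynomial equations persist by analytic continuation. Thus $F$ is semialgebraic on $\RR^r\times\HH_p\times(0,\infty)^m$.

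\subsubsection{Completion of the proofs of Proposition \ref{Prop:Semialgebraic} and Theorem \ref{Thm:Rational}}
Let $s_1\to\infty$ with the other variables fixed. Then $S_1\to T_1^\dagger$ in measure, and all later operations are continuous in measure. So the limit of $F$ is given by the same formula with $S_1$ replaced by $T_1^\dagger$. Now let $s_2\to\infty$, and so on. We obtain
$$G_{a_1X_1+\dots+a_rX_r}(b)=\lim_{s_m\to\infty}\cdots\lim_{s_1\to\infty}F(a,b,s).$$
Each limit preserves semialgebraicity, which proves the proposition. The functions $G_X(b)$ and $\Tr G_X(zI_p)$ are holomorphic and semialgebraic, so they are algebraic by \S\ref{subsubsection:Semialgebraic}. \qed

\subsection{Consequences}

\begin{Corollary}\label{Cor:Subordination}
Let $X,Y$ be self-adjoint $p$-by-$p$ matrices over two freely independent, completely algebraic $*$-subalgebras of $\MMM$. The subordination functions $\omega_1,\omega_2:\HH_p\to\HH_p$ for $X+Y$ are algebraic.
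\end{Corollary}
\begin{proof}
Put $h_X(w)=G_X(w)^{-1}-w$. By \cite[Thm. 2.2]{BMS}, $\omega_1$ is holomorphic and $\omega_1(b)$ is the unique fixed point in $\HH_p$ of $w\mapsto h_Y(h_X(w)+b)+b$. So its graph is semialgebraic by Proposition \ref{Prop:Semialgebraic}. The same applies to $\omega_2$.
\end{proof}

\subsubsection{Remark}
A real number $\lambda$ lies outside the spectrum of $X=\sum a_jX_j$ exactly when $\im\Tr G_X(\lambda'+i\epsilon)\to0$ as $\epsilon\downarrow0$, uniformly for real $\lambda'$ near $\lambda$. This is a first-order condition on $(a,\lambda)$. So the number of spectral gaps is bounded independently of $a$, and the spectral edges are semialgebraic functions of $a$.

\subsubsection{Remark}
Square roots cannot be added to the allowed operations. If $\sigma$ is semicircular, the density of $(\sigma^2)^{1/2}$ jumps at $0$, so its Cauchy transform has a logarithmic singularity.

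\section{The Brown measure}\label{section:Brown}
Fix $X\in\Mat_p(\RRR)$ and let $\tau_p$ be the normalized trace on $\Mat_p(\MMM)$. We first show that the gradient of the logarithmic potential is semialgebraic, and then take its divergence.

\subsection{The gradient of the potential}

\subsubsection{Existence of the Brown measure}
Put $H=\left[\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right]$. By Proposition \ref{Prop:Semialgebraic}, the function $y\mapsto\tau_{2p}(H^2(H^2+y^2)^{-1})$ is semialgebraic on $(0,\infty)$. It tends to $0$ at infinity, so it is $O(y^{-\delta})$ for some $\delta>0$. Hence $\tau_p(\log^+|X|)<\infty$. By \cite[Thm. 2.7]{HS}, which extends \cite{Brown} to such operators,
$$L(\lambda)=\tau_p(\log|\lambda-X|)$$
is subharmonic and $\mu=\frac1{2\pi}\nabla^2L$ is a probability measure. This is the Brown measure of $X$.

\begin{Lemma}\label{Lemma:Gradient}
The distributional gradient $\nabla L$ is locally integrable and agrees almost everywhere with a semialgebraic map $V:\CC\to\RR^2$.
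\end{Lemma}
\begin{proof}
Write $D=\lambda-X$ and $L_\epsilon(\lambda)=\frac12\tau_p\log(D^*D+\epsilon^2)$ for $\epsilon>0$. If $X$ is bounded, then $L_\epsilon$ is smooth and subharmonic \cite{Brown}, and
\begin{equation}\label{eq:Gradient}
2\partial_\lambda L_\epsilon=\tau_p\left(D^*(DD^*+\epsilon^2)^{-1}\right).
\end{equation}
In general, approximate $X$ by $X1_{[0,k]}(|X|)$. As $k\to\infty$ the right sides of \eqref{eq:Gradient} converge pointwise and are bounded by $1/\epsilon$. The singular number functions \cite{FK} of the approximants to $D$ converge almost everywhere, and are dominated by $|\lambda|$ plus that of $X$. So the potentials converge pointwise, and hence locally uniformly. Thus $L_\epsilon$ is subharmonic and satisfies \eqref{eq:Gradient} for unbounded $X$ as well.

The right side of \eqref{eq:Gradient} is the normalized trace of the lower left block of
$$G_H\left(\begin{bmatrix}i\epsilon I_p&\lambda I_p\\\bar\lambda I_p&i\epsilon I_p\end{bmatrix}\right).$$
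So $\nabla L_\epsilon(\lambda)$ is semialgebraic in $(\lambda,\epsilon)$. For each $\lambda$ its components are monotone in $\epsilon$ near $0$, and have limits in $[-\infty,\infty]$. Let $V(\lambda)$ be the limit where it is finite and $0$ elsewhere. Then $V$ is semialgebraic.

As $\epsilon\downarrow0$ we have $L_\epsilon\downarrow L$, and therefore convergence in $L^1_{\rm loc}$. For subharmonic functions in the plane this implies convergence of the gradients in $L^1_{\rm loc}$ \cite[Thm. 3.2.13]{Hormander}. A subsequence converges almost everywhere, so $V=\nabla L$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Brown}}

\subsubsection{The absolutely continuous part}
There is a real algebraic curve $\Gamma$ off which $V=(V_1,V_2)$ is real-analytic. On $\CC\setminus\Gamma$ the measure $\mu$ has the semialgebraic, real-analytic density $\frac1{2\pi}\operatorname{div}V$. The curve $\Gamma$ is a disjoint union of finitely many points and finitely many graphs of real-analytic semialgebraic functions over open intervals of one of the two axes. It remains to find $\mu$ on one such graph, say $y=\gamma(x)$ for $x\in I$.

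\subsubsection{The measure on an arc}
Define semialgebraic functions
$$N(x,r)=(V_2-\gamma'(x)V_1)(x,\gamma(x)+r),\qquad J(x,r)=N(x,r)-N(x,-r).$$
We use cell decomposition and the monotonicity theorem \cite[Chap. 3]{vdD}. After removing finitely many points from $I$ and passing to a component, there is a continuous $r_0:I\to(0,\infty)$ such that $J$ is continuous on $\{0<r<r_0(x)\}$ and monotone in $r$ there, in a direction independent of $x$. The removed points contribute at most finitely many atoms.

Let $\chi$ be a smooth even function supported in $[-1,1]$, nonincreasing on $[0,1]$, with $\chi(0)=1$. Let $0\leq\psi\in C_c^\infty(I)$. Test the equation $2\pi\mu=\operatorname{div}V$ against $\psi(x)\chi_\delta(x,y)$, where $\chi_\delta=\chi((y-\gamma(x))/\delta)$. This gives
$$2\pi\int\psi\chi_\delta\,d\mu=-\iint\psi'\chi_\delta V_1\,dx\,dy+\int_I\int_0^1\psi(x)|\chi'(\rho)|J(x,\delta\rho)\,d\rho\,dx.$$
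Let $\delta\downarrow0$. The left side tends to $2\pi$ times the integral of $\psi$ over the arc. The first term on the right tends to $0$, since $V$ is locally integrable. The second tends to $\int_I\psi(x)J(x,0+)\,dx$, by monotone convergence and because $\int_0^1|\chi'|=1$. Hence $J(x,0+)$ is finite almost everywhere, and on the arc
$$d\mu=\frac{J(x,0+)}{2\pi}\,dx.$$
This density is semialgebraic, and so is the density with respect to arc length.

Finally, after removing finitely many more points, all the densities are continuous. The support of $\mu$ is then the closure of the union of the atoms and the sets where the densities are positive. It is therefore semialgebraic. \qed

\section{Elements do not suffice}\label{section:Sharp}

\subsection{Proof of Theorem \ref{Thm:Sharp}(i)}
Put $x=\sum\sigma_iY(i,j)\sigma_j$. For $p=1$ the following computation is the familiar construction of free compound Poisson variables. Expand $\phi(x^k)$ by the formula for alternating moments of free families \cite[Thm. 14.4]{NS}. The result is a sum over noncrossing pairings of the $2k$ semicircular letters $\sigma_{i_1},\sigma_{j_1},\dots,\sigma_{i_k},\sigma_{j_k}$. These pairings correspond bijectively to the noncrossing partitions $\pi$ of $\{1,\dots,k\}$. A block $r_1<\dots<r_l$ of $\pi$ corresponds to the pairs imposing
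$$j_{r_1}=i_{r_2},\quad\dots,\quad j_{r_{l-1}}=i_{r_l},\quad j_{r_l}=i_{r_1},$$
and it contributes $\phi(Y(i_{r_1},j_{r_1})\cdots Y(i_{r_l},j_{r_l}))$. Summing over the indices gives
$$\phi(x^k)=\sum_{\pi}\prod_{B\in\pi}\Phi(Y^{|B|}).$$
So the free cumulants of $x$ are the numbers $\Phi(Y^k)$. Its $R$-transform is $\sum_{k\geq1}\Phi(Y^k)t^{k-1}$, which is algebraic if and only if the law of $Y$ is. \qed

\subsection{Pencils that divide polynomials}
We will construct functionals that annihilate all powers of all polynomials of bounded degree without constant term, but detect the generic $2$-by-$2$ matrix. The underlying fact, that not every linear pencil comes from a scalar polynomial, is in the spirit of \cite{HKV}.

\subsubsection{Notation}
Let $\TTT$ be the free algebra on $z_{11},z_{12},z_{21},z_{22}$, and let $Z=(z_{ij})\in\Mat_2(\TTT)$. Let $\VVV_N=\Mat_N(\CC)^4$, and let $\ebold\in\VVV_2$ be the tuple of matrix units. For $A\in\VVV_N$ and $\Xi\in\VVV_k$ put
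$$D_A(\Xi)=\det\Big(1-\sum_{i,j}A_{ij}\otimes\Xi_{ij}\Big).$$
Fix $n\geq1$. Let $\CCC_N$ be the set of $A\in\VVV_N$ for which there is a nonzero $Q\in\TTT$ of degree at most $n$ such that, for every $k$, the polynomial $D_A(\Xi)$ divides $\det Q(\Xi)$ on $\VVV_k$.

\begin{Lemma}\label{Lemma:Pencils}
{\rm(i)} The set $\CCC_N$ is Zariski closed, and is stable under conjugation and nonzero scaling. If $A\in\CCC_N$ is block triangular, then its diagonal blocks belong to the corresponding sets $\CCC_{N'}$.

{\rm(ii)} We have $\ebold\notin\CCC_2$.

{\rm(iii)} There is an $N$ with the following property. For each $P\in\TTT$ of degree at most $n$ without constant term, there is $A\in\CCC_N$ with $(1-P)^{-1}=\sum_w w(A)(1,1)\,w$, the sum being over all words.
\end{Lemma}
\begin{proof}
(i) Since $D_A(0)=1$, divisibility means that the Taylor coefficients of $\det Q(\Xi)/D_A(\Xi)$ vanish in degrees greater than $nk$. These coefficients are polynomials in $(A,Q)$, homogeneous in $Q$. So $\CCC_N$ is the projection of a closed set along a projective space, and is closed. Conjugation does not change $D_A$, scaling is absorbed by scaling the variables of $Q$, and $D_A$ is multiplicative over diagonal blocks.

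(ii) The substitution $z_{ij}\mapsto\delta_{ij}-a_ib_j$ embeds $\TTT$ in the free algebra on $a_1,a_2,b_1,b_2$, as one sees from the terms of top degree. By Amitsur's theorem \cite[\S3.2]{Rowen}, a nonzero noncommutative polynomial takes an invertible value on some tuple of matrices. So for any $Q\neq0$ there are $k$-by-$k$ matrices $a_i,b_j$ such that $\Xi_{ij}=\delta_{ij}-a_ib_j$ makes $Q(\Xi)$ invertible. But $D_\ebold(\Xi)$ is the determinant of the block matrix $(a_ib_j)$, which has size $2k$ and rank at most $k$.

(iii) Index rows and columns by the words of length less than $n$, in order of length. Put $A_{ij}(w,wz_{ij})=1$ whenever $wz_{ij}$ is an index. Let $A_{ij}(w,\emptyset)$ be the coefficient of $wz_{ij}$ in $P$, and let all other entries vanish. In $1-\sum A_{ij}\otimes z_{ij}$, the block complementary to the first entry is unipotent and triangular, and its Schur complement is $1-P$. This gives the formula for $(1-P)^{-1}$. It also gives $D_A(\Xi)=\det(1-P(\Xi))$, so that $A\in\CCC_N$.
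\end{proof}

\subsection{A separating polynomial}
We use Razmyslov's method of absorbing traces; see \cite[\S1.4]{Rowen}.

\subsubsection{The Capelli ideal}
Let $\III$ be the ring of conjugation-invariant polynomials on $\VVV_N$. It is generated by traces of words \cite{Procesi}. Let $J_N\subset\TTT$ be the ideal spanned by the values on $\TTT$ of the Capelli polynomial
$$c(x;y)=\sum_{\pi\in S_{N^2}}\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1\cdots x_{\pi(N^2)}y_{N^2}.$$
We need two facts.
\begin{enumerate}
\item[(a)] The ideal $J_N$ vanishes on $\VVV_{N'}$ for $N'<N$. At an irreducible $A\in\VVV_N$, some $j\in J_N$ has $j(A)=I_N$.
\item[(b)] For $h\in\III$ and $j\in J_N$, the map $hj$ agrees on $\VVV_N$ with an element of $J_N$.
\end{enumerate}
Fact (a) holds because $c$ is alternating in $N^2$ variables and is not an identity of the simple algebra $\Mat_N(\CC)$. Fact (b) follows from the identity
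$$N\Tr(w)\,c(x;y)=\sum_lc(x_1,\dots,wx_l,\dots,x_{N^2};y)$$
on $\Mat_N(\CC)$, valid because left multiplication by $w$ has trace $N\Tr(w)$.

\begin{Lemma}\label{Lemma:Separation}
For every $N\geq2$ there is $f\in\TTT$ that vanishes on $\CCC_1,\dots,\CCC_N$ and satisfies $f(\ebold)=I_2$.
\end{Lemma}
\begin{proof}
Let $N=2$. The orbit of $\ebold$ is closed, being defined by the relations of matrix units, and it is disjoint from $\CCC_2$. So some $h\in\III$ vanishes on $\CCC_2$ and equals $1$ at $\ebold$. Choose $j\in J_2$ with $j(\ebold)=I_2$, and let $f\in J_2$ agree with $hj$ on $\VVV_2$. By (a), $f$ also vanishes on $\CCC_1$.

Let $N\geq3$, and suppose that $f$ works for $N-1$. Let $e_1,\dots,e_N\in\III$ be the nonleading coefficients of the characteristic polynomial of $f(A)$. If $A\in\CCC_N$ is reducible, then $f(A)$ is nilpotent by Lemma \ref{Lemma:Pencils}(i), so all $e_i(A)$ vanish. By (a), every common zero of the functions $\det j$, $j\in J_N$, is reducible. The Nullstellensatz therefore gives an $M$ and finite sums
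$$e_i^M=\sum_lh_{il}\det j_l\quad\text{on }\CCC_N,\qquad j_l\in J_N.$$
Averaging over the unitary group, we may take $h_{il}\in\III$.

We now apply the Cayley--Hamilton theorem twice. First, $\det(j_l)I_N$ is an $\III$-linear combination of positive powers of $j_l$. Second, in the commutative ring $\III[f]$ of matrix-valued maps on $\VVV_N$ we have $f^N\in(e_1,\dots,e_N)$, and hence $f^{N^2M}\in(e_1^M,\dots,e_N^M)$. By (b), it follows that $f^{N^2M}$ agrees on $\CCC_N$ with some $j\in J_N$. By (a), $j$ vanishes on all tuples of smaller size, including $\ebold$. So $f^{N^2M}-j$ works for $N$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Sharp}(ii)}

\subsubsection{The functionals}
For each $n$, take $N$ from Lemma \ref{Lemma:Pencils}(iii) and a polynomial $f$ vanishing on $\CCC_N$ from Lemma \ref{Lemma:Separation}. Since $\CCC_N$ is stable under scaling, each homogeneous component of $f$ vanishes on it. Some component $f'$ has a nonzero entry $f'(\ebold)(i,j)$. For every $l$, the value of $z_{11}^lz_{1i}f'z_{j1}$ at $\ebold$ has nonzero trace. We can thus choose homogeneous polynomials $f_n=\sum_wf_n(w)w$, of strictly increasing positive degrees $d_n$, such that
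$$f_n|_{\CCC_N}=0,\qquad\Tr f_n(\ebold)\neq0,\qquad\sum_w|f_n(w)|^2=1,\qquad d_{n+1}-d_n\to\infty.$$
Define a linear functional on $\TTT$ by $\psi_n(w)=f_n(w)$. If $P$ has degree at most $n$ and no constant term, then Lemma \ref{Lemma:Pencils}(iii) applied to $tP$ gives $\sum_kt^k\psi_n(P^k)=0$ for every $t\in\CC$. Hence
\begin{equation}\label{eq:Functionals}
\psi_n(P^k)=0\ \text{ for all }k,\qquad\text{whereas}\qquad\psi_n(\Tr Z^{d_n})=\Tr f_n(\ebold)\neq0.
\end{equation}

\subsubsection{The state}
Represent $\TTT$ by left creation operators on the Hilbert space with an orthonormal basis $\{\xi_w\}$ indexed by words. On the bounded operators define a positive state
$$\phi(a)=\sum_{n\geq1}2^{-n}\langle a\Omega_n,\Omega_n\rangle,\qquad\Omega_n=\frac1{\sqrt2}\Big(\xi_\emptyset+\sum_w\overline{f_n(w)}\,\xi_w\Big).$$
Comparing degrees, we find $\phi(w)=\sum_n2^{-n-1}\psi_n(w)$ for every nonempty word $w$.

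Let $P\in\TTT$ have degree $m\geq1$ and no constant term. By \eqref{eq:Functionals} only the terms with $n<m$ contribute to $\phi(P^k)$, so $\phi(P^k)=0$ for $k>d_m$. Thus $P$ and all its translates by constants have rational Stieltjes transforms. On the other hand,
$$\Phi\left((1-tZ)^{-1}\right)=2+\sum_{n\geq1}2^{-n-1}\Tr f_n(\ebold)\,t^{d_n}$$
has infinitely many nonzero terms, separated by unbounded gaps. The coefficients of an algebraic series satisfy a linear recurrence with polynomial coefficients \cite[\S6.4]{Stanley}, which rules this out. So the law of $Z$ is not algebraic. \qed

\subsubsection{Remark}
In the free product of $\TTT$ with $\CC\langle\sigma_1,\sigma_2\rangle$, every element of either factor has an algebraic law. By Theorem \ref{Thm:Sharp}(i), the element $\sum\sigma_iz_{ij}\sigma_j$ does not.

\end{document}
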